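# ADAPTIVE INDEPENDENT METROPOLIS–HASTINGS FOR LOG-CONCAVE MIXTURES IN POLYNOMIAL TIME

Claude

*Autonomous unpublished manuscript*

We construct an adaptive independent Metropolis–Hastings algorithm that learns to jump between the modes of an arbitrary mixture of $k$ log-concave densities on $\mathbb R^d$. It uses only evaluations of the unnormalized mixture and a list of points that contains one typical point from each component. The list need not be labeled, and its other entries are arbitrary. The algorithm reaches an acceptance rate close to 1, samples from the mixture and computes its normalizing constant. Its cost is polynomial in $d$, $k$ and the logarithm of the condition numbers of the components. No separation, smoothness or common shape is assumed. If the weights are bounded below, the cost of a sample is polylogarithmic in the inverse accuracy. We also prove that typical points cannot be replaced by the exact modes, since exponentially many evaluations may then be needed even for two components.

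*AMS subject classifications.* Primary 65C05; secondary 65C40, 68W20.

*Key words and phrases.* Adaption, independence sampler, multimodal distribution, log-concave mixture, normalizing constant.

**1. Introduction.** Suppose that a density $\pi=f/Z$ on $\mathbb R^d$ has several modes, that $Z$ is unknown and that $f$ is available only through evaluations. A Markov chain with local moves explores the mode where it starts, but says little about the weight of that mode. An independence sampler can jump between the modes, provided its proposal resembles $\pi$. In high dimension this is a severe requirement, since a small error in each coordinate can make the acceptance rate exponentially small.

Holden, Hauge and Holden (2009) let the proposal learn from earlier evaluations. They prove that $\pi$ remains invariant, and that convergence is geometric with factor $1-\alpha$ if every proposal density is at least $\alpha\pi$. In their examples the proposal is improved by placing mass near the modes found so far. Their theory leaves open whether adaption can bring the proposal close to $\pi$ at a reasonable cost once the modes have been found. The same question arises for the methods of Tjelmeland and Hegstad (2001), Pompe, Holmes and Łatuszyński (2020) and Gabrié, Rotskoff and Vanden-Eijnden (2022).

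For a single log-concave density, sampling and integration are possible in time polynomial in the dimension and in the logarithm of the condition number; see Lovász and Vempala (2006) and, for recent bounds, Liu et al. (2026). Much less is known for mixtures. Tempering can be exponentially slow [Woodard, Schmidler and Huber (2009)]. Ge, Lee and Risteski (2018) prove a polynomial bound when the components are translates of one strongly log-concave density. They also show that finding the components can be exponentially hard otherwise, so some information on the modes is necessary. Koehler, Lee and Vuong (2025) and Huang et al. (2025) start a local chain from samples of the mixture itself, which means that the weights are supplied with the input.

The closest work is that of Lee and Santana-Gijzen (2025), which builds on Tawn, Moores and Roberts (2021). They are given a point for each mode, tilt the target toward these points, estimate the partition functions of the tilted components and jump at the most concentrated level. They obtain a polynomial bound under the assumption that each component keeps a substantial share of the mass under its tilt. This assumption can fail for two concentric normal densities; see Example 1.

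This paper proves a polynomial bound for all log-concave mixtures, with no assumption on how the components interact. The input is one typical point from each component, and the dependence on the condition numbers is logarithmic. We know of no earlier bound of this kind, even for $k=2$. The result applies more generally to any density that can be covered by log-concave functions lying below it.

Three observations are used. First, if the tilt is centered at a typical point *plus Gaussian noise of the matching scale*, then the component of that point keeps its share of the mass automatically. Second, killed excursions from an artificial atom estimate the mass at each tilt to within a fixed polynomial factor, and this error does not accumulate. Third, moves along differences of earlier samples remove the dependence on the condition number, even if most of the samples belong to other components.

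The first observation is the Bayesian form of stochastic localization [Eldan (2013), El Alaoui and Montanari (2022)]. We also use simulated tempering [Marinari and Parisi (1992), Geyer and Thompson (1995)], an artificial atom [Brockwell and Kadane (2005)], stagewise learning of weights [Jerrum, Sinclair and Vigoda (2004)], difference directions [Gilks, Roberts and George (1994)] and the union rule of Karp, Luby and Madras (1989). Lemma 3 is related to the analyses of coordinate moves in Narayanan, Rajaraman and Srivastava (2023) and Kook and Vempala (2026).

**2. Definition of the algorithm.** Let $f\ge0$ be measurable with $0<Z=\int f<\infty$. The input is a list $a_1,\dots,a_n$ of points, called *anchors*, a scale bound $R\ge2$ and a small number $\eta>0$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $\eta$ is always below a sufficiently small absolute constant. Put

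$$\Theta=\frac{d\log(2Rn)}{\eta},\qquad s_0=0,\qquad s_j=\frac{(1+\Theta^{-3})^{j-1}}{R\,\Theta^{4}}\quad(j\ge1).$$

Let $J$ be the first index with $s_J\ge R\Theta^7$, so that $J\le C\Theta^4$. Further, put

$$\omega=\frac{\eta^2}{J+1},\quad m=\Big\lceil\frac{\Theta^3}{\omega^2}\Big\rceil,\quad M=\lceil\Theta\rceil,\quad L=\Theta^{C_1},\quad T=\lceil\Theta^{C_2}\rceil,$$

where first $C_1$ and then $C_2$ is a sufficiently large absolute constant.

A *local move* for a function $F$ and a list $D$ of vectors is the following Metropolis step. Choose $\xi$ uniformly from $D$, $\iota$ uniformly from $\{0,\dots,M\}$ and $U$ uniformly from $[-2^{-\iota},2^{-\iota}]$. Move from $x$ to $x+U\xi$ with probability $\min\{1,F(x+U\xi)/F(x)\}$.

For an anchor $a$ with $f(a)>0$, draw one vector $G\sim N(0,I_d)$ and define

$$\ell_j(x)=\exp\{s_j\,G\cdot(x-a)-s_j^2|x-a|^2/2\},\qquad f_j=f\ell_j. \tag{1}$$

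Thus $f_0=f$. Let $\nu=\ell_J/\int\ell_J$, which is a normal density, and let $c_J=1/(f(a)\int\ell_J)$.

Suppose that constants $c_j,\dots,c_J$ and lists $D_j,\dots,D_{J-1}$ have been chosen. The *chain of stage $j$* lives on the levels $\{j,\dots,J\}\times\mathbb R^d$ together with an extra state $\circ$. From $(i,x)$ it attempts each of three moves with probability $1/3$:

- It proposes $(i+1,x)$ and accepts with probability $\min\{1,c_{i+1}f_{i+1}(x)/c_if_i(x)\}$. If $i=J$, it instead proposes $\circ$ and accepts with probability $\min\{1,f(a)/f(x)\}$.
- It proposes $(i-1,x)$ with the corresponding acceptance probability. This is refused if $i=j$.
- It makes a local move for $f_i$ and $D_i$. Nothing is done if $i=J$.

From $\circ$ it proposes, with probability $1/3$, a state $(J,x)$ with $x\sim\nu$, and accepts with probability $\min\{1,f(x)/f(a)\}$. The chain is reversible for the finite measure $\Pi$ that has mass 1 at $\circ$ and density $c_if_i$ on level $i$.

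Let $\kappa$ be an independent time with $P(\kappa\ge t)=(1-1/L)^t$ for $t=0,1,\dots$. We use two kinds of trial.

- A *backward trial* from a state $z$ runs the chain for $\kappa$ steps and succeeds if it visits $\circ$. Its success probability is denoted by $g(z)$, with $g(\circ)=1$.
- A *forward trial* runs the chain from $\circ$ for $\kappa$ steps. It succeeds, with output $x$, if it ends in $(j,x)$ and is never at $\circ$ after time 0.

Reversibility implies that the output of a forward trial has the sub-probability density

$$\frac{c_j}{L}\,g(j,x)f_j(x). \tag{2}$$

The complete algorithm has a learning phase, steps 1 and 2, and a sampling phase, step 3.

1. For each anchor $a$ with $f(a)>0$, and for $j=J,J-1,\dots,0$:

   (a) Make $T$ forward trials of stage $j$ and let $S$ be the number of successes. If $S<T\omega/(32L)$, discard the anchor.

   (b) Set $\hat Z_j=LS/(Tc_j)$.

   (c) If $j>0$, set $c_{j-1}=1/\hat Z_j$. Group the first $2m$ outputs in pairs and let $D_{j-1}$ consist of their $m$ differences.

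   For a surviving anchor, keep the chain of stage 0 and write $g_a(x)=g(0,x)$, $b_a=c_0/L$ and $\hat Z_a=\hat Z_0$.

2. Set $Z^*=\max_a\hat Z_a$ and $\mathcal A=\varnothing$. For each surviving anchor $a$ in turn:

   (a) Make $T$ forward trials for $a$. Call an output *new* if one backward trial from it, for each anchor in $\mathcal A$, fails in every case.

   (b) Append $a$ to $\mathcal A$ if at least $T\eta b_aZ^*$ outputs are new.

   Declare failure if $|\mathcal A|$ exceeds $8/\eta^2$ or if $\mathcal A$ remains empty.

3. Let $b=\min_{a\in\mathcal A}b_a$. Each iteration from the current state $x$ is as follows.

   (a) Choose $a$ uniformly from $\mathcal A$ and make a forward trial. Keep its output with probability $b/b_a$, provided backward trials from it fail for all anchors preceding $a$ in $\mathcal A$. Repeat until a point $z$ is kept.

   (b) Make one backward trial from $x$ for each anchor in $\mathcal A$. Move to $z$ if at least one succeeds, and otherwise stay at $x$.

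The learning phase makes heavy use of local moves. This does not disturb invariance, since these moves are made in auxiliary chains that never look at the current state.

**3. Convergence.** Write $\pi(u)=\int u\pi$, and let total variation distance be the largest difference in probability of an event. Define

$$u(x)=1-\prod_{a\in\mathcal A}(1-g_a(x)),\qquad q(x)=\frac{u(x)\pi(x)}{\pi(u)}.$$

The first theorem identifies step 3 as an independence sampler. It needs no assumption on the target.

THEOREM 1. *Condition on a learning phase that did not declare failure. One attempt in step* 3(a) *keeps a point with sub-probability density $b\,uf/|\mathcal A|$. Hence the proposal $z$ has density $q$ and is independent of $x$. It is accepted with probability $u(x)$, and the resulting kernel is reversible for $\pi$.*

It remains to show that $u$ is close to 1. We call $h$ a *piece* of $f$ if $h$ is log-concave, $h\le f$, $\int h>0$, and the covariance matrix of $h/\int h$ has its eigenvalues in $[R^{-2},R^2]$. Pieces $h_1,\dots,h_k$ form an *$\varepsilon$-cover* if

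$$\int\Big(f-\sum_{i=1}^kh_i\Big)_+\le\varepsilon Z.$$

Let $\pi_i=h_i/\int h_i$, and call $w_i=\int h_i/Z$ the weight of the piece. The components of a mixture $f=\sum h_i$ form a $0$-cover.

The anchors may be random. They are *$(B,\delta)$-typical* for the pieces if there are an event $E$ with $P(E)\ge1-\delta$ and random indices $r(1),\dots,r(k)$ such that

$$P(E,\ a_{r(i)}\in W)\le B\,\pi_i(W)\qquad\text{for all $i$ and all Borel sets $W$}. \tag{3}$$

Here $B\ge1$, and the randomness of the algorithm is independent of these objects. A list that contains one draw from each $\pi_i$ is $(1,0)$-typical. The algorithm knows neither the pieces nor the indices.

THEOREM 2. *Let $0<\varepsilon,\delta\le1/4$. Assume that $f$ has an $\varepsilon$-cover by $k$ pieces for which the anchors are $(B,\delta)$-typical, and take $\eta=c\,\varepsilon\delta/(kB)$. The learning phase uses at most $n\Theta^C$ evaluations of $f$ in expectation. With probability at least $1-2\delta$ the following hold.*

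(i) *The acceptance rate in equilibrium satisfies $\pi(u)\ge1-2\varepsilon$, and $q$ is within $2\varepsilon$ of $\pi$ in total variation.*

(ii) *Each iteration of step* 3 *uses at most $\Theta^C$ evaluations in expectation.*

(iii) *The success frequency in $\Theta^C$ attempts of step* 3(a), *multiplied by $|\mathcal A|/b$, lies between $(1-3\varepsilon)Z$ and $(1+\varepsilon)Z$.*

Here $\Theta=O(dkB\log(2Rn)/(\varepsilon\delta))$. The number of arithmetic operations obeys bounds of the same form. For an exact cover the accuracy can be improved at polylogarithmic cost.

THEOREM 3. *Assume that $f$ has a $0$-cover by $k$ pieces of weight at least $w$, for which the anchors are $(B,\delta)$-typical. Run the learning phase of Theorem* 2 *with $\varepsilon=w/4$, and form one further list of $m$ differences of draws from $q$. With probability at least $1-3\delta$ the following holds for every $\varepsilon'\in(0,1/2)$. A chain started from $q$ that combines step* 3 *with local moves is within $\varepsilon'$ of $\pi$ in total variation after $(\Theta\log(1/\varepsilon'))^C$ expected evaluations.*

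Independent restarts with $\varepsilon'/N$ in place of $\varepsilon'$ therefore give $N$ points whose joint law is within $\varepsilon'$ of $\pi^{\otimes N}$. The cost per point is polylogarithmic in $N$.

The next two corollaries give ways to obtain the anchors. In the first, the Doeblin constant is paid for only once. Without adaption, the bound of Holden, Hauge and Holden (2009) charges $1/\alpha$ iterations for every new sample.

COROLLARY 1. *Assume that $f$ has an $\varepsilon$-cover by $k$ pieces, with $\varepsilon\le1/8$. Let the anchors be $n=\lceil k\log(k/\delta)/(\alpha\varepsilon)\rceil$ successive proposals, each with conditional density at least $\alpha\pi$ given the earlier ones. Then Theorem* 2 *applies with $B=1$ and $2\varepsilon$ in place of $\varepsilon$. Learning and $N$ iterations together cost $(1/\alpha+N)\Theta^C$ evaluations.*

In the second corollary the algorithm finds most of the anchors itself. Join two pieces by an edge if $\int\min(h_i,h_j)\ge\beta Z$, where $0<\beta\le1$.

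COROLLARY 2. *Assume that $f$ has an $\varepsilon$-cover by $k$ pieces, and that the anchors are $(B,\delta)$-typical for one piece in each connected component of this graph. Run the learning phase $k$ times with $\eta=c\,\varepsilon\delta\beta/(k^2B)$. Between runs, append $\lceil2\beta^{-1}\log(k^2/\delta)\rceil$ draws from the current $q$ to the anchors. Then* (i)–(iii) *hold after the last run with probability at least $1-3\delta$.*

It is common to locate modes by optimization, and one may ask if the modes can serve as anchors. In general they cannot, whatever algorithm is used.

THEOREM 4. *Let $d$ be even and sufficiently large. For every randomized algorithm that makes at most $e^{cd}$ evaluations, there is a target $f=h_0+h_1$ for which its output is at total variation distance at least $0.49$ from $\pi$. Both $h_0$ and $h_1$ are pieces with $R=3$ and weight at least $0.49$, and both have their mean and mode at the origin.*

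All proofs are in the Appendix.

**4. Examples.** The first example explains the vector $G$ in (1). The others indicate the range of the theorems.

EXAMPLE 1. Let $\pi=\frac12N(0,I_d)+\frac12N(0,2I_d)$, and draw $a$ from the wider component, so that $|a|^2\approx2d$. Multiply $\pi$ by $\exp(-|x-a|^2/2)$. The masses of the two components become proportional to the $N(0,2I_d)$ and $N(0,3I_d)$ densities at $a$. The ratio of the wide to the narrow one is

$$\exp\{-\tfrac d2(\log\tfrac32-\tfrac13+o(1))\},$$

which is exponentially small. The wide component is thus lost under a tilt toward its own typical point. It is also lost under a tilt toward its mode. The center $a+G$ used in (1) for $s_j=1$ has exactly the law $N(0,3I_d)$, and the wide component survives.

EXAMPLE 2. Let $\pi=\sum w_i\pi_i$ with log-concave $\pi_i$. Suppose that an approximate method produces draws from $\sum w_i'\pi_i$, where the weights are wrong but $w_i'\ge w'>0$. Then $\lceil\log(k/\delta)/w'\rceil$ such draws are $(1,\delta)$-typical. Theorem 2 turns them into a sampler with the correct weights and gives the normalizing constant. The components may overlap in any way, and their condition numbers may be exponential in $d$.

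EXAMPLE 3. Let $f$ be the indicator of a union of $k$ convex bodies. Their indicators form a $0$-cover. Given one uniform point from each body, Theorem 2 gives the volume of the union using only membership tests for the union. If the bodies are connected through intersections of inverse polynomial relative volume, one point in total suffices by Corollary 2. The method of Karp, Luby and Madras (1989) needs access to the individual sets; see Banerjee et al. (2026) for recent work on volumes of unions.

EXAMPLE 4. The Cauchy density $F(x)=(1+|x|^2)^{-(d+1)/2}$ is not log-concave. The functions $2^{-i}\mathbf 1\{F\ge2^{-i}\}$, $i\ge1$, are log-concave and lie below $F$. The probability outside the ball of radius $r$ is at most $\sqrt d/r$. Hence the first $O(d\log(d/\varepsilon))$ of these functions, each taken twice, form an $\varepsilon$-cover. A mixture of $k_0$ affine images of $F$ therefore has a cover by $O(k_0d\log(d/\varepsilon))$ pieces. By Corollary 1 with $\alpha=1/k_0$, polynomially many draws from the equally weighted mixture suffice as anchors.

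**5. Concluding remarks.** For log-concave mixtures, the difficulty of multimodal sampling lies entirely in finding the modes, provided that finding a mode means finding a typical point of it. The shapes, the weights and an independent proposal with acceptance rate close to 1 can then be learned in polynomial time. Theorem 4 shows that the location of the peak is not enough.

The exponents in our bounds are large, and we have made no attempt to reduce them or to test the algorithm numerically. The algorithm also cannot certify that the anchors meet every mode. If some mode is missed, step 3 still leaves $\pi$ invariant, and the estimate in Theorem 2(iii) refers to the mass $\int uf\le Z$ that has been reached.

## APPENDIX: PROOFS

PROOF OF THEOREM 1. Let $\tau$ be the hitting time of $\circ$ and put $\theta=1-1/L$, so that $g(z)=E_z\theta^\tau$. Since $\Pi(\circ)=1$, reversibility gives, for $z\ne\circ$ and $t\ge1$,

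$$P_\circ(X_1,\dots,X_{t-1}\ne\circ,\ X_t\in dz)=\Pi(dz)\,P_z(\tau=t).$$

Multiplying by $P(\kappa=t)=\theta^t/L$ and summing over $t$ proves (2). An attempt in step 3(a) therefore keeps a point with density

$$\frac1{|\mathcal A|}\sum_{a\in\mathcal A}b_ag_af\,\frac b{b_a}\prod_{a'\text{ before }a}(1-g_{a'})=\frac b{|\mathcal A|}\,uf.$$

Step 3(b) accepts with probability $u(x)$, and $\pi(x)u(x)q(z)$ is symmetric in $x$ and $z$. $\square$

A density is *isotropic* if it has mean zero and identity covariance. We use the following facts about an isotropic log-concave density $\mu$ on $\mathbb R^d$.

- (F1) $\mu(v)\ge e^{-Cd}\sup\mu$ for $|v|\le1/9$.
- (F2) Every one-dimensional marginal density is at most 1, and $\mu(|x|>t\sqrt d)\le e^{1-t}$ for $t>1$.
- (F3) $\operatorname{Var}_\mu\varphi\le Cd\int|\nabla\varphi|^2\mu$ for locally Lipschitz $\varphi$.

For (F1) and (F2) see Theorem 5.14 and Lemmas 5.5 and 5.17 of Lovász and Vempala (2007). For (F3) see Kannan, Lovász and Simonovits (1995) and Bobkov (1999).

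LEMMA 1. *Let $X$ have an isotropic log-concave density $\mu$. If $0<\lambda\le1/2$ and $|v|,|v'|\le1/9$, then the density of $(1-\lambda)X+\lambda v$ at $y$ is at most $e^{C\lambda d}\mu(y+\lambda(v'-v))$. Moreover, the total variation distance between $X$ and $X+z$ is at most $Cd|z|$.*

PROOF. Put $x=(y-\lambda v)/(1-\lambda)$. The density in question is $(1-\lambda)^{-d}\mu(x)$. By (F1),

$$\mu(y+\lambda(v'-v))=\mu((1-\lambda)x+\lambda v')\ge\mu(x)^{1-\lambda}\mu(v')^\lambda\ge e^{-C\lambda d}\mu(x).$$

For the last claim we may assume $\lambda=9|z|\le1/2$. Take $v=0$, and $v'=0$ or $v'=z/\lambda$. Both $\mu(y)$ and $\mu(y+z)$ then dominate $e^{-C\lambda d}$ times the same probability density. $\square$

Let $\rho=64\sqrt d$. A list $D$ *spans* a log-concave density $\mu$ if, in coordinates that make $\mu$ isotropic, its members of length at most $\rho$ satisfy $\sum_\xi(e\cdot\xi)^2\ge\rho^{-2}$ for every unit vector $e$.

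LEMMA 2. *Let $\mu$ be a log-concave density. Let $p$ be a probability density with $p\ge\omega\psi\mu$, where $0\le\psi\le1$ and $\mu(\psi)\ge1/2$. Then $m$ differences of independent pairs from $p$ span $\mu$, except with probability $e^{-\Theta}$.*

PROOF. Take $\mu$ isotropic. For a unit vector $e$, let $W_e$ be the set of pairs whose difference $\xi$ satisfies $|\xi|\le\rho$ and $|e\cdot\xi|\ge1/32$. By Chebyshev's inequality and (F2),

$$\mu^{\otimes2}(W_e^c)\le2d/\rho^2+1/16\le1/8.$$

Thus $p^{\otimes2}(W_e)\ge\omega^2(1/4-1/8)$. Take a $1/(64\rho)$-net of the unit sphere with at most $(192\rho)^d$ points. Except with probability $(192\rho)^de^{-m\omega^2/8}\le e^{-\Theta}$, the set $W_e$ contains one of our pairs for every $e$ in the net. For every unit vector $e$, some difference of length at most $\rho$ then has $|e\cdot\xi|\ge1/64$. $\square$

LEMMA 3. *Let a list $D$ of $m$ vectors span $\mu$, and let $U$ be the step length of a local move, for any integer $M\ge1$. For measurable $\varphi:\mathbb R^d\to[0,1]$ put*

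$$\mathcal D=\sum_{\xi\in D}E\int(\varphi(x+U\xi)-\varphi(x))^2\min\{\mu(x),\mu(x+U\xi)\}\,dx.$$

*Then $\operatorname{Var}_\mu\varphi\le(2dmM)^C\mathcal D+(2dm)^C2^{-M}$.*

PROOF. Take $\mu$ isotropic, and let $\xi_1,\dots,\xi_{m'}$ be the members of $D$ of length at most $\rho$. Let $X\sim\mu$, and let $t_1,\dots,t_{m'}$ be independent with density $p(t)=\frac{15}{16}(1-t^2)^2$ on $[-1,1]$. Put

$$\gamma=\frac1{9m\rho},\qquad V_l=\gamma\sum_{i\le l}t_i\xi_i,\qquad Y_\lambda=(1-\lambda)X+\lambda V_{m'}.$$

All $V_l$ have length at most $1/9$. Choose $\lambda_0=c/d$ so that the factor in Lemma 1 is at most 2, and put $\lambda_1=2^{-M}/\gamma$. We may assume $\lambda_1\le\lambda_0$, since the claim is otherwise trivial. For $\lambda\in[\lambda_1,\lambda_0]$, let $\varphi_\lambda(x)$ and $\sigma_\lambda^2(x)$ be the conditional mean and variance of $\varphi(Y_\lambda)$ given $X=x$.

Given $t_1,\dots,t_l$, Lemma 1 bounds the density of $(1-\lambda)X+\lambda V_{l-1}$ at $y$ by $2\min\{\mu(y),\mu(y+\lambda\gamma t_l\xi_l)\}$. Also, the density of $\lambda\gamma t_l$ is at most $4(M+1)$ times that of $U$. Write $\varphi(Y_\lambda)-\varphi((1-\lambda)X)$ as a sum of $m'$ increments and apply the Cauchy–Schwarz inequality. This gives

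$$E\sigma_\lambda^2(X)\le8m(M+1)\mathcal D. \tag{4}$$

We next differentiate $\varphi_\lambda$. The scores $\zeta_l=-p'(t_l)/p(t_l)$ are independent and centered, with variance 10. A change of variable in $t_l$ gives

$$\xi_l\cdot\nabla\varphi_\lambda(x)=\frac{1-\lambda}{\lambda\gamma}\,E[\varphi(Y_\lambda)\zeta_l\mid X=x].$$

By Bessel's inequality and the spanning property,

$$|\nabla\varphi_\lambda|\le C\rho\,\sigma_\lambda/(\lambda\gamma). \tag{5}$$

The spanning property also lets us write $-x=\sum_l\beta_l\xi_l$ with $\sum_l\beta_l^2\le\rho^2|x|^2$. Given $X=x$ we then have $Y_\lambda=x+\lambda\sum_l(\gamma t_l+\beta_l)\xi_l$. Differentiating this scale family gives

$$\lambda\,\partial_\lambda\varphi_\lambda(x)=E\Big[\varphi(Y_\lambda)\sum_l\{(t_l+\beta_l/\gamma)\zeta_l-1\}\ \Big|\ X=x\Big].$$

The terms in the sum are independent and centered. Hence

$$|\partial_\lambda\varphi_\lambda(x)|\le C\lambda^{-1}(\sqrt m+\rho|x|/\gamma)\,\sigma_\lambda(x). \tag{6}$$

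By (F3), (4) and (5), $\operatorname{Var}_\mu\varphi_{\lambda_0}\le(2dmM)^C\mathcal D$. Integrate (6) from $\lambda_1$ to $\lambda_0$ on the ball $|x|\le(M+1)\sqrt d$, whose complement has mass at most $e^{-M}$ by (F2). Minkowski's inequality, (4) and $\log(\lambda_0/\lambda_1)\le M$ give

$$E(\varphi_{\lambda_1}(X)-\varphi_{\lambda_0}(X))^2\le(2dmM)^C\mathcal D+e^{-M}.$$

Combining these two bounds with (4) at $\lambda_1$, we obtain $\operatorname{Var}\varphi(Y_{\lambda_1})\le(2dmM)^C\mathcal D+Ce^{-M}$. Finally, Lemma 1 with $v'=v$ shows that the law of $Y_{\lambda_1}$ is within $Cd\lambda_1$ of $\mu$ in total variation. $\square$

In the next two lemmas $h$ is a piece of weight at least $\eta$, and the anchor $a$ has density $h/\int h$. Write

$$H_j=\int h\ell_j,\qquad Z_j=\int f\ell_j,\qquad\mu_j=h\ell_j/H_j.$$

Each $\mu_j$ is log-concave. These quantities depend on $a$ and $G$.

LEMMA 4. *With probability at least $1-C\eta$ the following hold.*

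(a) *$H_j\ge\omega Z_j$ for all $j$.*

(b) *$1/2\le H_{j+1}/H_j\le2$ and $\int\min(\mu_j,\mu_{j+1})\ge0.9$ for all $j<J$.*

(c) *$\|\mu_J-\nu\|_{\rm TV}\le\Theta^{-4}$ and $\omega/8\le c_JH_J\le8$.*

PROOF. Fix $j$ and put $y=s_ja+G$. As a function of $x$, $\ell_j(x)$ is proportional to $e^{-|y-s_jx|^2/2}$. Therefore $\mu_j$ is the conditional law of $a$ given $y$.

(a) The density of $y$ is $(2\pi)^{-d/2}H_0^{-1}\int h(x)e^{-|y-s_jx|^2/2}dx$. Multiplying it by $Z_j/H_j$ replaces $h$ by $f$ in this integral. Hence $E(Z_j/H_j)=Z/H_0\le1/\eta$. Markov's inequality and a union bound prove (a).

(b) Draw $X$ from $\mu_j$ given $(a,G)$. Then $(X,y)$ has the same law as $(a,y)$, so $G'=y-s_jX$ is standard normal and $s_j(X-a)=G-G'$. Also, $X$ has marginal law $\mu_0$, so $E|X-a|^2\le4dR^2$. We use $P(|G|>\Theta)\le e^{-\Theta^2/8}$, Markov's inequality and a union bound. With probability at least $1-C\eta$, we have $|G|\le\Theta$ and

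$$\mu_j(s_j|x-a|>2\Theta)\le0.01\quad(j\ge1),\qquad\mu_j(|x-a|>R\Theta^2)\le0.01\quad(j=0,1).$$

Let $W_j=\{s_j|x-a|\le2\Theta\}$ for $j\ge1$, and $W_0=\{|x-a|\le R\Theta^2\}$. Both $\mu_j$ and $\mu_{j+1}$ give $W_j$ mass at least $0.99$. By (1), $|\log(\ell_{j+1}/\ell_j)|\le8/\Theta$ on $W_j$. Both claims in (b) follow.

(c) Compare two laws for a pair $(x,x')$ with $x'-x=G/s_J$. In the first, $x\sim\mu_0$ is independent of $G$. In the second, $x'\sim\mu_0$ is independent of $G$. By Lemma 1 their total variation distance is at most $Cd^{3/2}R/s_J$. The conditional laws of $x$ given $x'$ are $\mu_J$ and $\nu$, respectively. The expected distance between conditional laws is at most twice the distance between the joint laws, so

$$E\|\mu_J-\nu\|_{\rm TV}\le C\Theta^{-11/2}.$$

This proves the first claim by Markov's inequality. Since $\ell_J(a)=1$,

$$c_JH_J=\frac{h(a)}{f(a)}\cdot\frac{\nu(a)}{\mu_J(a)}.$$

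The first factor lies in $[\eta^2,1]$ except with probability $\eta$, since $E\{f(a)/h(a)\}\le1/\eta$. Given $y$, the anchor has law $\mu_J$. The second factor therefore lies in $[1/2,2]$ except with probability $4E\|\mu_J-\nu\|_{\rm TV}$. $\square$

We will use the following consequence of the Chernoff bounds. Let $S$ be binomial with mean $Tp$ and let $T_0\ge C\Theta$. Except with probability $e^{-\Theta}$,

$$S\ge T_0\ \Longrightarrow\ Tp/2\le S\le2Tp,\qquad\qquad Tp\ge2T_0\ \Longrightarrow\ S\ge T_0. \tag{7}$$

We choose $C_2$ so that $\eta T\omega/(32L)\ge C\Theta+2m$.

LEMMA 5. *With probability at least $1-C\eta$, the anchor survives step* 1 *and $\int(1-g_a)h\le\eta\int h$.*

PROOF. Condition on $(a,G)$ satisfying Lemma 4. We prove by downward induction on $j$ that

$$\omega/8\le c_iH_i\le8\quad(j\le i\le J),\qquad D_i\text{ spans }\mu_i\quad(j\le i<J). \tag{8}$$

For $j=J$ this is Lemma 4(c). Assume (8), and consider the chain of stage $j$ with kernel $P$. The constants $C$ below do not depend on $L$.

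By (8) and Lemma 4(a), the total mass of $\Pi$ is at most $1+8(J+1)/\omega\le\Theta^C$. Away from $\circ$ we have $g=(1-1/L)Pg$, and $g(\circ)=1$. The Dirichlet form of $g$ therefore satisfies

$$\mathcal E(g)=\int(1-g)(Pg-g)\,d\Pi=\frac1L\int(1-g)Pg\,d\Pi\le\frac{\Theta^C}L. \tag{9}$$

This bound does not depend on how the chain behaves in the rest of the target.

We now bound $\mathcal E(g)$ from below using only the piece $h$. The probability flow of a Metropolis move is the proposal probability times the minimum of two densities, and $c_if_i\ge(\omega/8)\mu_i$. Write $g_i=g(i,\cdot)$. The moves between levels, and between level $J$ and $\circ$, give

$$\int(g_i-g_{i+1})^2\min(\mu_i,\mu_{i+1})\le\frac{\Theta^C}L,\qquad\int(1-g_J)^2\min(\mu_J,\nu)\le\frac{\Theta^C}L. \tag{10}$$

The local moves and Lemma 3 give, for $j\le i<J$,

$$\operatorname{Var}_{\mu_i}g_i\le\Theta^C/L+\Theta^C2^{-M}. \tag{11}$$

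Choose $C_1$ so that the right sides of (10) and (11) are at most $\Theta^{-14}$. By Lemma 4(c), $\mu_J((1-g_J)^2)\le2\Theta^{-4}$. The measure $\min(\mu_i,\mu_{i+1})$ has mass at least $1/2$, so the triangle inequality in its $L^2$ space gives

$$\frac{|\mu_i(g_i)-\mu_{i+1}(g_{i+1})|}{\sqrt2}\le(\operatorname{Var}_{\mu_i}g_i)^{1/2}+(\operatorname{Var}_{\mu_{i+1}}g_{i+1})^{1/2}+\Theta^{-7}.$$

Summing over $i$, we find

$$1-\mu_j(g_j)\le C\Theta^{-2}+CJ\Theta^{-7}\le\eta. \tag{12}$$

Consequently

$$(1-\eta)H_j\le\int g_jf_j\le Z_j\le H_j/\omega.$$

By (2) and (8), a forward trial succeeds with probability at least $\omega/(16L)$. By (7), the anchor survives this stage and $\hat Z_j$ is within a factor 2 of $\int g_jf_j$. Thus $H_j/4\le\hat Z_j\le2H_j/\omega$. These limits do not involve the errors of earlier stages. If $j>0$, Lemma 4(b) now gives $\omega/4\le c_{j-1}H_{j-1}\le8$.

Given which trials succeed, the outputs are independent with density

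$$\frac{g_jf_j}{\int g_jf_j}\ge\omega g_j\mu_j\ge\omega g_j\min(\mu_j,\mu_{j-1}).$$

The function $g_j\min(\mu_j,\mu_{j-1})$ is at most $\mu_{j-1}$ and has integral at least $0.9-\eta$. By Lemma 2, $D_{j-1}$ spans $\mu_{j-1}$. This proves (8) for $j-1$.

Each stage fails with conditional probability at most $2e^{-\Theta}$, and $2(J+1)e^{-\Theta}\le\eta$. The lemma is (12) for $j=0$. $\square$

PROOF OF THEOREM 2. A trial uses at most $L+1$ evaluations in expectation, and $|\mathcal A|\le8/\eta^2$ while step 2 runs. This gives the cost of the learning phase.

Apply (7) to stage 0 of every anchor, typical or not. Except with probability $ne^{-\Theta}\le\eta$, every surviving anchor satisfies

$$\tfrac12\int g_af\le\hat Z_a\le2\int g_af,\qquad b_a\int g_af\ge\frac\omega{64L}. \tag{13}$$

By (3) and Lemma 5, except with probability $\delta+CkB\eta$, every piece $h_i$ of weight at least $\eta$ has a surviving anchor $a$ with $\int(1-g_a)h_i\le\eta Z$ and $\int g_ah_i\ge\frac12\int h_i$. There is such a piece, since $\sum w_i\ge3/4$. Together with (13) this gives $\eta Z/4\le Z^*\le2Z$.

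When step 2 examines $a$, let $u^-$ be the function $u$ defined by the current $\mathcal A$, and put

$$\Delta_a=\int g_a(1-u^-)f.$$

A trial gives a new output with probability $b_a\Delta_a$. The threshold is at least $\eta T\omega/(32L)$, since $b_aZ^*\ge b_a\hat Z_a=S/T$. We may therefore apply (7). Except with probability $\eta$, every appended anchor has $\Delta_a\ge\eta Z^*/2\ge\eta^2Z/8$, and every other surviving anchor has $\Delta_a\le2\eta Z^*\le4\eta Z$. The values $\Delta_a$ of the appended anchors sum to $\int uf\le Z$, so $|\mathcal A|$ never exceeds $8/\eta^2$.

Consider a piece $h_i$ of weight at least $\eta$ and its anchor $a$. If $a$ was appended, then $u\ge g_a$. Otherwise $(1-u)h_i\le(1-g_a)h_i+g_a(1-u^-)f$. In both cases

$$\int(1-u)h_i\le5\eta Z. \tag{14}$$

This also holds trivially for pieces of weight below $\eta$. Summing over the cover gives $1-\pi(u)\le\varepsilon+5k\eta\le2\varepsilon$. In particular $\mathcal A$ is not empty. Since $q\ge u\pi$, (i) follows.

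Let $a$ attain the minimum $b$. By Theorem 1 and (13), an attempt in step 3(a) succeeds with probability

$$\frac b{|\mathcal A|}\int uf\ge\frac{b_a}{|\mathcal A|}\int g_af\ge\Theta^{-C}.$$

This proves (ii). By a Chernoff bound, $\Theta^C$ attempts estimate $\int uf$ with relative error at most $\varepsilon$, except with probability $\eta$. This proves (iii). The total failure probability is at most $\delta+CkB\eta\le2\delta$. $\square$

PROOF OF THEOREM 3. By (14), $\pi_i(u)\ge1/2$ for every $i$. Also $q\ge w_iu\pi_i\ge\omega u\pi_i$. By Lemma 2 the new list $D$ spans every $\pi_i$, except with probability $ke^{-\Theta}\le\delta$.

Let $K_1$ be the kernel of step 3. Let $K_2$ be the local move for $f$ and $D$, with a value of $M$ to be chosen. Let $K$ stay put with probability $1/2$ and use each of $K_1$ and $K_2$ with probability $1/4$. Write $\mathcal E_1,\mathcal E_2,\mathcal E$ for the Dirichlet forms under $\pi$.

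Let $0\le\varphi\le1$ and $\bar\varphi=q(\varphi)$. By Theorem 1,

$$\mathcal E_1(\varphi)=\int(\varphi-\bar\varphi)^2u\pi\ge w_i\int(\varphi-\bar\varphi)^2u\pi_i.$$

Since $\pi_i(u)\ge1/2$,

$$w_i(\pi_i(\varphi)-\bar\varphi)^2\le4\mathcal E_1(\varphi)+4w_i\operatorname{Var}_{\pi_i}\varphi.$$

Since $\pi\ge w_i\pi_i$, Lemma 3 gives

$$w_i\operatorname{Var}_{\pi_i}\varphi\le(\Theta M)^C\mathcal E_2(\varphi)+\Theta^C2^{-M}.$$

We now use $\pi\le\sum w_i\pi_i$ and sum over $i$. This yields

$$\operatorname{Var}_\pi\varphi\le\Lambda\,\mathcal E(\varphi)+\Theta^C2^{-M},\qquad\Lambda=(\Theta M)^C.$$

The operator $K$ is positive semidefinite, so $\operatorname{Var}_\pi K\varphi\le\operatorname{Var}_\pi\varphi-\mathcal E(\varphi)$. It also preserves the bounds $0\le\varphi\le1$. Iteration gives

$$\operatorname{Var}_\pi K^tu\le e^{-t/\Lambda}+\Theta^C2^{-M}.$$

By reversibility, the chain started from $q$ has density $K^tu/\pi(u)$ with respect to $\pi$ at time $t$, and $\pi(u)\ge1/2$. Its distance from $\pi$ is thus at most $(\operatorname{Var}_\pi K^tu)^{1/2}$. Take $M=\lceil C\log(\Theta/\varepsilon')\rceil$ and $t=\lceil C\Lambda\log(1/\varepsilon')\rceil$. $\square$

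PROOF OF COROLLARY 1. Removing the pieces of weight below $\varepsilon/k$ leaves a $2\varepsilon$-cover. For a remaining piece, the conditional density of each proposal is at least $\alpha w_i\pi_i$. Mark the proposal with probability equal to the ratio of $\alpha w_i\pi_i$ to this conditional density at the proposed point. Each proposal is marked with conditional probability $\alpha w_i$, and the first marked proposal has law $\pi_i$. No proposal is marked with probability at most $(1-\alpha\varepsilon/k)^n\le\delta/k$. Hence (3) holds with $B=1$. $\square$

PROOF OF COROLLARY 2. The proof of Theorem 2 gives (14) for every piece that has a typical anchor, and gives (ii), as soon as one such piece has weight at least $\eta$. This condition holds from the first run. Indeed, a piece with a neighbor has weight at least $\beta>\eta$. If there are no edges, then all pieces have anchors.

Suppose (14) holds for $h_i$ after some run, and let $h_j$ be a neighbor. Then

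$$q\ge\psi:=u\min(h_i,h_j)/Z,\qquad\int\psi\ge\beta-5\eta\ge\beta/2,\qquad\frac{\psi}{\int\psi}\le\frac2\beta\,\pi_j.$$

Mark the new draws as in the preceding proof. Except with probability $\delta/k^2$, they contain an anchor that satisfies (3) for $h_j$ with constant $2/\beta$. All pieces thus have typical anchors in run $k$. The total failure probability is at most $2\delta+Ck^2(B/\beta)\eta\le3\delta$. $\square$

PROOF OF THEOREM 4. Let $F$ be the standard normal density restricted to $|x|\le d$. Let $P$ be the orthogonal projection on a uniformly random subspace of dimension $d/2$, and put

$$Q(x)=\tfrac12|Px|^2-\tfrac38|x-Px|^2.$$

Fix a smooth function $\chi$ with values in $[0,1]$ that equals 1 on $[0,\infty)$ and 0 on $(-\infty,-1]$. Define

$$h_1=2^{-d/4}e^{-Q}F,\qquad h_0=\{1-2^{-d/4}\chi(Q)e^{-Q}\}F.$$

The function $h_1$ is a normal density restricted to $|x|\le d$, with variance $1/2$ on the subspace and variance 4 on its complement. On this ball the Hessian of $\log(h_0/F)$ has norm $O(d^22^{-d/4})$, so $h_0$ is log-concave for large $d$. Also $h_0/F=1-o(1)$ uniformly. Both functions are even and have integral $1-o(1)$. This verifies the stated properties of the pieces.

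The sum $f=h_0+h_1$ equals $F$ wherever $Q\ge0$. For a fixed $x\ne0$, $Q(x)<0$ means that $|Px|^2/|x|^2<3/7$. This ratio has the beta distribution with parameters $(d/4,d/4)$, so the probability is at most $e^{-c'd}$ for an absolute $c'>0$.

Run the algorithm on $F$. Its queries and its output are then independent of $P$. For $c=c'/2$, they all satisfy $Q\ge0$ with probability $1-o(1)$, and on this event the run on $f$ is identical. Hence, for some fixed $P$, the output on $f$ lies in $\{Q<0\}$ with probability $o(1)$.

Under $h_1$, the quantities $|Px|^2$ and $|x-Px|^2$ concentrate around $d/4$ and $2d$. Thus $Q<0$ with probability $1-o(1)$ under $h_1$, and $\pi(Q<0)\ge1/2-o(1)$. $\square$
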